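\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sP}{\ensuremath{\#\mathsf{P}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Jumping particles on a disordered row]
{Jumping particles on a disordered row:\\ exact solution is \#P-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the totally asymmetric exclusion process (TASEP) with open
boundaries and site-dependent rates. When the bulk rates are equal, its
stationary state has an exact solution that can be evaluated in
polynomial time. Extending this solution to unequal rates is a
long-standing problem.

We show that no such extension exists unless all counting problems in
\sP{} are easy. For every entry rate in the low density phase, computing
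the stationary current to a prescribed number of digits is \sP-hard.
This holds for arbitrarily weak disorder, and for typical samples of the
disorder as well as for the worst ones. The same is true of the
stationary probabilities near the maximal flow regime. Both proofs find
inside the process two lines of queues with a common source, whose
generating function has a Vandermonde permanent as a residue.
\end{abstract}

\maketitle

\section{Jumping particles with unequal rates}

Particles enter a row of cells on the left, hop to the right without
overtaking, and leave at the other end. MacDonald, Gibbs and Pipkin
\cite{MGP} introduced this model in 1968 for ribosomes on a strand of
RNA, where the hopping rate depends on the position. It is known as the
\emph{inhomogeneous}, or \emph{site-disordered}, TASEP.

\subsection{Definition of the inhomogeneous TASEP}
We use the vocabulary of Duchi and Schaeffer \cite{DS}, in continuous
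time. A \emph{configuration} $\tau$ puts a black or a white particle in
each of $n$ cells. The cells lie between walls $0,\ldots,n$, and wall
$i$ has a rate $r_i>0$.
\begin{itemize}
\item At a wall $0<i<n$, the pattern $\bullet|\circ$ becomes
  $\circ|\bullet$ at rate $r_i$.
\item A white particle in the first cell becomes black at rate $r_0$.
\item A black particle in the last cell becomes white at rate $r_n$.
\end{itemize}
A wall is \emph{enabled} if its move is possible. Let $\pi$ be the
stationary distribution. The \emph{current}
$J=r_i\,\pi(\text{wall $i$ is enabled})$ does not depend on $i$. It is
also the throughput of $n+1$ exponential servers in series, each of
which waits for the next place to be free before it starts to work.

\subsection{The problem of an exact solution}
For $r_1=\cdots=r_{n-1}$, Derrida, Evans, Hakim and Pasquier \cite{DEHP}
expressed $\pi$ and $J$ by matrix products. They obtained in particular
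\begin{equation}\label{eq:LD}
J\;\mathop{\longrightarrow}_{n\to\infty}\;\alpha(1-\alpha)
\qquad\text{when } r_0=\alpha<\tfrac12,\quad r_1=\cdots=r_n=1.
\end{equation}
This range of $\alpha$ is the \emph{low density phase}. Duchi and
Schaeffer \cite{DS} explained the solution by a hidden second row of
cells. In the \emph{maximal flow regime}, where all rates are $1$, the
probability $\pi(\tau)$ is proportional to the number of rows that can be
placed under $\tau$. Either solution gives $J$ and each $\pi(\tau)$ in
polynomial time. Exact solutions now also cover partial asymmetry
\cite{CW}, several species \cite{FM}, rates attached to the particles
\cite{Evans}, and the time evolution with its continuum limit \cite{LYZ}.

Rates attached to the walls have resisted these methods; see \cite{SRC}
for the history of the problem and \cite{BE} for a survey of the matrix
method. There are asymptotic results on slow bonds \cite{BSS} and on
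dilute disorder \cite{BB}. There are also power series in one small rate
\cite{JL,CLST,SRC}. The closest work to ours is that of Szavits-Nossan,
Romano and Ciandrini \cite{SRC}, who compute $J$ to third order in $r_0$
and describe higher orders by shifted Young tableaux.

\subsection{Complexity results}
To \emph{compute} a real quantity means to return it within $2^{-q}$,
where $q$ is given in unary. A problem is \emph{\sP-hard} if an oracle
for it lets one solve every counting problem of \sP{} in polynomial
time. By Valiant's theorem \cite{Valiant}, it suffices to count the
perfect matchings of bipartite graphs.

Let $\delta>0$ be a fixed dyadic number. A \emph{disordered rate} is a
uniform variable in $[1-\delta,1]$, truncated to $q$ binary digits. An
algorithm \emph{works on average} if, for all $n$, $q$ and $\tau$, it is
correct with probability at least $0.99$ over independent disordered
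rates and its own coins. A problem is \emph{hard on average} if any
polynomial time algorithm that works on average yields a randomized
polynomial time algorithm for every problem of \sP.

Our main result, Theorem~\ref{thm:current}, concerns the current.
\begin{quote}\itshape
Fix a rational entry rate $r_0=\alpha\in(0,\frac12)$ and any sufficiently
small $\delta>0$. For $r_1,\ldots,r_n\in[1-\delta,1]$, computing $J$ is
\sP-hard, and hard on average.
\end{quote}
Theorem~\ref{thm:weights} concerns the regime of \cite{DS}.
\begin{quote}\itshape
Fix any sufficiently small $\delta>0$. For
$r_0,\ldots,r_n\in[1-\delta,1]$, computing $\pi(\tau)$ is \sP-hard, and
hard on average.
\end{quote}
Both problems are easy at $\delta=0$. Thus, unless \sP{} is easy, the
slightest disorder excludes every formula that can be evaluated in
polynomial time. This covers matrix products, determinants and Pfaffians
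of polynomial size with efficiently computable entries, and hidden rows
summed by such a transfer matrix.

Hardness was known for expected longest paths in arbitrary acyclic
networks \cite{Hagstrom}. Here there is no network in which to draw a
graph, only a row of nearly equal numbers. We use instead that certain
coefficients are rational functions of the rates, and continue them to
\emph{negative} rates, where they have poles. Section~\ref{sec:fork}
computes the relevant residue for a fork of queues, and
Section~\ref{sec:interp} provides the tools for the continuation.
Sections~\ref{sec:current} and~\ref{sec:weights} find the fork in the
current and in the stationary distribution. Two lemmas are postponed to
Sections~\ref{sec:few} and~\ref{sec:perm}.

\section{A fork of queues}\label{sec:fork}

\subsection{Histories of the fork}
The \emph{fork} of size $k\ge2$ has two lines of $k$ servers, with rates
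$\rho_1,\ldots,\rho_k$ and $\rho'_1,\ldots,\rho'_k$. An \emph{arrival}
puts one customer at the first server of each line, as in the model of
Flatto and Hahn \cite{FH}. A \emph{service} moves the first customer of a
queue to the next queue of its line. A \emph{state} after $j$ arrivals is
a pair $\nu=(y,y')$. Here $k>y_1\ge\cdots\ge y_j\ge0$ count the services
received by the customers of the first line, and $y'$ does the same for
the second line. Let $R(\nu)$ be the sum of the rates of the busy servers.

A \emph{history} is a sequence of states that starts just after the first
arrival and proceeds by arrivals and services. Let $\nu^*$ be the state
with exactly one customer at each server, and put
\[
A\;=\sum_{\text{histories ending at }\nu^*}\ \
\prod_{\nu\ne\nu^*}\frac1{R(\nu)},
\qquad R^*=R(\nu^*)=\sum_{s=1}^k(\rho_s+\rho'_s).
\]
The product is over the states of the history. We regard $A$ as a
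rational function of the rates. We write $\rho_I=\sum_{s\in I}\rho_s$ and
$\Delta(\rho)=\prod_{i<j}\rho_j(\rho_j-\rho_i)$.

\begin{lemma}\label{lem:fork}
On the hyperplane $R^*=0$,
\begin{equation}\label{eq:fork}
\Delta(\rho)\Delta(\rho')\,A=
\sum_{\sigma,\sigma'\in\mathfrak S_k}\sgn(\sigma)\sgn(\sigma')
\prod_{j=1}^{k-1}
\frac{(\rho_{\sigma(j)}\rho'_{\sigma'(j)})^{k-j}}
{\sum_{i\le j}(\rho_{\sigma(i)}+\rho'_{\sigma'(i)})}.
\end{equation}
\end{lemma}

\begin{proof}
We use determinantal eigenfunctions of a single line, of the kind found in
\cite{Schutz,DW}. Put $p_y(t)=\prod_{s\le y}(t+\rho_s)$ and
$t_s=-\rho_s$. For $I\subset\{1,\ldots,k\}$ of size $j$, let
\[
\chi_I(y)=\det\big(t_s^{\,j-i}\,p_{y_i}(t_s)\big)_{1\le i\le j,\ s\in I}.
\]
Multiply row $i$ entrywise by $t_s$ and sum the resulting determinants
over $i$. This gives $-\rho_I\chi_I(y)$. If $y_i=y_{i-1}$, the $i$th
determinant has two equal rows. Otherwise customer $i$ is in service, and
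we use $tp_y=p_{y+1}-\rho_{y+1}p_y$. Since $p_k(t_s)=0$, we get
\begin{equation}\label{eq:eigen}
\sum_{y\to\tilde y}\chi_I(\tilde y)=(R(y)-\rho_I)\,\chi_I(y),
\end{equation}
where the sum is over services that keep all customers in the line, and
$R(y)$ is the total rate of its busy servers. Define $\chi'$ in the same
way for the second line.

Let $a(\nu)$ be the sum, over histories ending at $\nu$, of the product
of $1/R$ over all their states. Then
$R(\nu)a(\nu)=\sum_{\tilde\nu\to\nu}a(\tilde\nu)$, with $a=1$ for the
empty fork. For $|I|=|I'|=j$, put
$S(I,I')=\sum a(y,y')\chi_I(y)\chi'_{I'}(y')$. Multiply the recursion for
$a$ by $\chi_I\chi'_{I'}$ and sum over the states. Apply \eqref{eq:eigen}
to the services. For the arrivals, expand both determinants along their
last row, which consists of ones. This gives
\[
(\rho_I+\rho'_{I'})\,S(I,I')=\sum_{s\in I,\ s'\in I'}\pm
\prod_{i\in I\setminus s}\rho_i\prod_{i\in I'\setminus s'}\rho'_i\;
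S(I\setminus s,I'\setminus s'),
\]
where the sign counts the elements of $I$ above $s$ and of $I'$ above
$s'$. By iteration, for $I=I'=\{1,\ldots,k\}$, the product $R^*S(I,I')$
is the right-hand side of \eqref{eq:fork}.

For this $I$ we have $\chi_I(y)=0$ whenever some $y_i>k-i$, because the
first $i$ rows are then supported on $i-1$ columns. Among the remaining
states, only $\nu^*$ has the denominator $R^*$ in $a(\nu)$, and
$R^*a(\nu^*)=A$. At $\nu^*$ both matrices are antitriangular, and
$\chi_I\chi'_{I'}=\Delta(\rho)\Delta(\rho')$.
\end{proof}

\subsection{A permanent as a residue}
Consider the permanent of a Vandermonde matrix,
\[
V(b_1,\ldots,b_N)=\sum_{\sigma\in\mathfrak S_N}\prod_{j=1}^N
b_{\sigma(j)}^{\,2j}.
\]
The next lemma is proved in Section~\ref{sec:perm}.

\begin{lemma}\label{lem:perm}
Computing $V$ at positive integers given in unary is \sP-hard.
\end{lemma}

Given such integers $b_1,\ldots,b_{k-1}$, put $b_k=0$,
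$e_1=\cdots=e_{k-1}=1$ and $e_k=1-k$. We give the two lines almost
opposite rates, depending on three variables $z,u,v$:
\begin{equation}\label{eq:family}
\rho_s=z+b_s+su,\qquad \rho'_s=z-b_s-su+e_sv.
\end{equation}
Then $R^*=2kz$.

\begin{lemma}\label{lem:residue}
Under \eqref{eq:family}, the only nonempty sum $\rho_I+\rho'_{I'}$ that
vanishes identically at $z=0$ is $R^*$. Moreover
\[
\lim_{u\to0}\ \lim_{v\to0}\ \lim_{z\to0}\
v^{k-1}\Delta(\rho)\Delta(\rho')\,A
=\pm\frac{V(b_1,\ldots,b_{k-1})}{(k-1)!}.
\]
\end{lemma}

\begin{proof}
If $I'$ is neither empty nor full, the coefficient of $v$ in
$\rho_I+\rho'_{I'}$ is nonzero. Otherwise the coefficient of $u$ is
nonzero unless $I=I'$. This proves the first claim, and allows us to use
\eqref{eq:fork} at $z=0$.

If $\sigma\ne\sigma'$, the denominator at the first index where they
differ involves $u$. Such a term has a pole of order less than $k-1$ at
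$v=0$. The terms with $\sigma=\sigma'$ leave, at $u=0$,
\[
\sum_{\sigma\in\mathfrak S_k}\prod_{j=1}^{k-1}
\frac{(-b_{\sigma(j)}^2)^{k-j}}{e_{\sigma(1)}+\cdots+e_{\sigma(j)}}.
\]
As $b_k=0$, only permutations with $\sigma(k)=k$ contribute, and their
denominator is $(k-1)!$.
\end{proof}

\section{Interpolation}\label{sec:interp}

\subsection{From nearly equal rates to arbitrary rates}
A \emph{tableau sum} of size $N$ is a homogeneous rational function of the
rates, of known degree, which is a signed sum of at most $N!$ terms of the
following form. Each term is a product of at most $N$ rates, divided by a
product of at most $N$ linear forms. These forms have coefficients in
$\{-1,0,1\}$, and real part at least $\frac14$ on the polydisc
$|r_i-1|\le\frac14$. A tableau sum is thus analytic and bounded by
$N!\,5^N$ on this polydisc. Below, $N$ and the number of rates are
polynomial in $k$.

\begin{lemma}\label{lem:interp}
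Suppose that an oracle computes a tableau sum $F$ when all rates lie in a
fixed interval of positive length in $(0,\infty)$. Let
$r_i=z+\ell_i(t)$, where the $\ell_i$ are affine forms in a bounded number
of variables $t$, with integer coefficients given in unary. Then $F$ can
be found in polynomial time as a rational function of $z$ and $t$.
\end{lemma}

\begin{proof}
Each denominator becomes an affine form whose coefficients are
polynomially bounded integers, the coefficient of $z$ being positive.
There are polynomially many such forms. Let $Q$ be the product of their
$N$th powers. Then $QF$ is an integer polynomial of polynomial degree, so
it is determined by its values on an integer grid of polynomial size.
Choose the grid with $z$ so large that a rescaling brings all rates into
the given interval. The oracle and homogeneity give each value of $QF$
within $\frac13$, hence exactly.
\end{proof}

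Limits in one variable are then found by reading off extreme coefficients
of the numerator and the denominator. We may also give some walls a new
independent variable as their rate, by writing it as $z+t_j$.

\subsection{From typical rates to prescribed rates}
To pass from a random input to a prescribed one we move along a line, as
Lipton did for the permanent \cite{Lipton}; see \cite{GK} for spin
glasses. Wrong answers are removed by a robust Berlekamp--Welch decoder.
Such decoders appear in \cite{BFLL} and, in polynomial time, in
\cite{Quek}. We prove the crude version that we need.

\begin{lemma}\label{lem:decode}
Fix $\eta>0$. Let $f$ be analytic with $|f|\le B$ on $|t|\le1+\eta$, and
real on the real axis. Given $p$ and $B\ge2$, one can choose integers
$d,q$ and a dyadic $\theta$ with $0<4d\theta\le2^{-p}$ with the following
property. From rationals $y_1,\ldots,y_{4d}$, at least $3d$ of which
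satisfy $|y_j-f(j\theta)|\le2^{-q}$, one can compute the first $p$ Taylor
coefficients of $f$ at $t=1$ within $2^{-p}$. The numbers $d$, $q$ and
$\log(1/\theta)$ are polynomial in $p+\log B$, and the algorithm runs in
polynomial time.
\end{lemma}

\begin{proof}
Let $f_d$ be the Taylor polynomial of degree $d$ at $0$. By Cauchy's
estimates it suffices to find $f_d$ accurately, for a polynomially large
$d$. Put $P(x)=f_d(\theta x)$ and $\xi=3B(4d\theta)^{d+1}$. For $q$ large
enough, the good indices satisfy $|y_j-P(j)|\le\xi$.

By linear programming, find a monic polynomial $E$ of degree $d$ with
coefficients bounded by $(5d)^d$, and a polynomial $Q$ of degree at most
$2d$, such that
\[
|Q(j)-y_jE(j)|\le(4d)^d\,\xi\qquad(1\le j\le4d).
\]
A solution exists: take $E$ with roots at $d$ indices that include the
bad ones, and $Q=PE$. For any solution, $|Q-PE|\le2^{d^{O(1)}}\xi$ at the
good indices. There are at least $2d+1$ of them, so the coefficients of
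$Q-PE$ obey a bound of the same form. Since $E$ is monic, so do those of
the Euclidean quotient of $Q-PE$ by $E$.

The quotient of $Q$ by $E$ therefore gives the coefficients of $f_d$
within $2^{d^{O(1)}}\xi\,\theta^{-d}=2^{d^{O(1)}}B\theta$. It remains to
choose $\theta$ small enough.
\end{proof}

\section{The current}\label{sec:current}

Fix a rational $\alpha\in(0,\frac12)$, and $\delta\le\frac1{12}$ with
$4/(1-\delta)<1/(\alpha(1-\alpha))$. We treat the entry rate $r_0=a$ as a
variable, and write $J(a,r)$ with $r=(r_1,\ldots,r_n)$.

\subsection{Expansion in the entry rate}
We use the usual last passage description. The \emph{box} $(x,j)$, with
$0\le x\le n$, stands for the crossing of wall $x$ by the $j$th black
particle. It carries an independent exponential weight of rate $r_x$.
Boxes are ordered by $(x,j)<(x+1,j)<(x,j+1)$. A \emph{path} is a
saturated chain, so its wall index makes steps $\pm1$. Let $D_j$ be the
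weight of $(0,j)$. Let $T(i,j)$ be the largest weight of a path from
$(0,i)$ to $(0,j)$, endpoints excluded. Starting from a white row, the
time between entries $0$ and $N$ is $T(0,N)+D_N$. Hence
\[
1/J=\lim_{N\to\infty}\E\,T(0,N)/N.
\]
In particular $J$ is increasing and homogeneous in the rates, so a small
relative error in the rates causes at most the same relative error in $J$.

The boxes strictly between $(0,0)$ and $(0,n)$ form the \emph{triangle}.
It contains a single box of wall $n$, the \emph{corner} $(n,0)$. Write
$T=T(0,n)$, and $T^-$ for the same maximum when the corner has weight
zero. Put
\[
\Theta(r)=\E\int_{\mathbb R_+^{n-1}}(T-T^-)\,dD_1\cdots dD_{n-1},
\]
where the expectation is over the weights outside wall $0$.

\begin{lemma}\label{lem:analytic}
There are $n_0$, $B$ and a complex neighbourhood $\mathcal U$ of
$[0,\alpha]$ such that, for all $n\ge n_0$ and $r\in[1-\delta,1]^n$, the
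function $G(a)=1/J(a,r)-1/a$ extends analytically to $\mathcal U$, with
$|G|\le B$. If $c(r)$ is the coefficient of $a^{n-1}$ in $G$, then
$c(r)-\Theta(r)$ does not depend on $r_n$.
\end{lemma}

\begin{proof}
Put $X(i,j)=T(i,j)-\sum_{i<l<j}D_l$, with $X(i,i)=0$. Put
$Y(i,i+1)=X(i,i+1)$ and, for $j\ge i+2$,
\[
Y(i,j)=X(i,j)-X(i+1,j)-X(i,j-1)+X(i+1,j-1).
\]
Then $X(0,N)=\sum_{0\le i<j\le N}Y(i,j)$. Provided the series converges
absolutely, it follows that
\[
G(a)=\sum_{j\ge1}y_j(a),\qquad
y_j(a)=a^{j-1}\,\E\int_{\mathbb R_+^{j-1}}Y(0,j)\,
e^{-a(D_1+\cdots+D_{j-1})}\,dD.
\]

Fix $j$, and let $W$ be the value of $T(0,j)$ when all $D_l$ are zero. We
have $0\le X\le W$ on subintervals of $[0,j]$, so $|Y(0,j)|\le2W$. Suppose
that an optimal path from $(0,0)$ to $(0,j)$ visits $(0,l)$, with $0<l<j$.
Take an optimal path from $(0,i')$ to $(0,j')$, where
$0\le i'\le l\le j'\le j$. Wherever it is farther from wall $0$ than the
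first path, replace it by the first path. It stays optimal and now visits
$(0,l)$. Thus $X(i',j')=X(i',l)+X(l,j')$, and $Y(0,j)=0$. We conclude that
\begin{equation}\label{eq:support}
Y(0,j)\ne0\quad\Longrightarrow\quad D_1+\cdots+D_{j-1}\le T(0,j)=W.
\end{equation}

There are at most $4^j$ paths, with at most $2j$ weights each, so
$\E\,e^{W/4}\le16^j$. By \eqref{eq:support}, $y_j$ is analytic for
$\operatorname{Re}a>-\frac18$. For $|a|\le2^{-8}$,
\[
|y_j(a)|\le|a|^{j-1}\,\E\Big[\frac{2W^je^{|a|W}}{(j-1)!}\Big]
\le2j\,128^j|a|^{j-1},
\]
which is summable.

Next let $a\in[2^{-9},\alpha]$ be real, and choose $b$ with
$4/(1-\delta)<b<1/(\alpha(1-\alpha))$. In a $j\times j$ square with
exponential weights of rate $1$, the last passage time exceeds
$(4+\eta)j$ with exponentially small probability, for each $\eta>0$
\cite{Johansson}. Hence $\Prob(W>bj)$ is exponentially small. By
\eqref{eq:LD}, there are $n_0$ and $m$ such that $\E\,T(0,m)>bm$ for the
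row with $n_0$ cells, entry rate $\alpha$ and other rates $1$. For
$n\ge n_0$, our $T(0,j)$ dominates a sum of $\lfloor j/m\rfloor$
independent copies of that nonnegative variable. So
$\Prob(T(0,j)\le bj)$ is exponentially small too. Thus
$\Prob(Y(0,j)\ne0)\le Ce^{-\gamma j}$, uniformly in $a$, $n$ and $r$. For
complex $\zeta$, \eqref{eq:support} and the Cauchy--Schwarz inequality
give
\[
|y_j(a+\zeta)|\le2\,(1+2^9|\zeta|)^{j}\,
\big(\E\,W^2e^{2|\zeta|W}\big)^{1/2}\big(Ce^{-\gamma j}\big)^{1/2}.
\]
Since $\E\,e^{W/4}\le16^j$, the middle factor is
$O(j)\,e^{O(|\zeta|j)}$ for small $\zeta$. The bound is therefore summable
for $|\zeta|$ below a constant. This proves the first claim.

Finally, $y_j$ does not involve wall $n$ for $j<n$, and is divisible by
$a^n$ for $j>n$. In $Y(0,n)$, only $X(0,n)$ involves the corner, and the
corner adds $T-T^-$ to it.
\end{proof}

\subsection{A tableau sum}
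Let $P$ be a finite poset with a real number $r_x$ on each element. For an
order ideal $\mu$, let $R(\mu)$ be the sum of the $r_x$ over the minimal
elements of $P\setminus\mu$. Put
\[
Z_P(\beta)=\sum_{\emptyset=\mu_0\subset\cdots\subset\mu_{|P|}=P}\ \
\prod_{i=0}^{|P|}\frac1{\beta+R(\mu_i)},
\]
where the sum is over maximal chains of ideals. Let $T_P(w)$ be the
largest weight of a chain of $P$.

\begin{lemma}\label{lem:poset}
If all $\beta+R(\mu)$ are positive, then
\[
Z_P(\beta)=\frac1\beta\int_{\mathbb R_+^P}
\exp\Big(-\beta\,T_P(w)-\sum_xr_xw_x\Big)\,dw.
\]
In particular the rational function $Z_P$ is unchanged when the order of
$P$ is reversed.
\end{lemma}

\begin{proof}
Pass to the completion times $t_x=w_x+\max_{y<x}t_y$. This is Stanley's
volume-preserving transfer map \cite{Stanley}. Split the domain according
to the order of the $t_x$, and use the gaps between consecutive times as
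variables. The gap during which the completed set is $\mu$ has coefficient
$-\beta-R(\mu)$ in the exponent. The factor $1/\beta$ accounts for
$\mu=P$.
\end{proof}

Let $P$ be the triangle without its corner. The boxes comparable with the
corner form a chain $\Gamma$, made of the first and last boxes of walls
$1,\ldots,n-1$. If the corner has weight $w$, then
$T=\max(T^-,w+w(\Gamma))$, and $T^-\ge w(\Gamma)$. The average of $T-T^-$
over $w$ is therefore $e^{-r_n(T^--w(\Gamma))}/r_n$. By
Lemma~\ref{lem:poset},
\begin{equation}\label{eq:theta}
\Theta(r)=Z_P(r_n)\prod_{(x,j)\in P,\ x\ne0}r_x.
\end{equation}
In $Z_P$, the boxes of wall $0$ have rate $0$, and those of $\Gamma$ have
their rate lowered by $r_n$. At most one box of $\Gamma$ is minimal in
$P\setminus\mu$, so each denominator is the sum of a nonempty set of
rates. Thus $\Theta$ is a tableau sum.

\subsection{The fork inside the triangle}
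Put $g=k+1$ and $n=2kg+1$. We call wall $kg+1$ the \emph{source} and give
it rate $\varepsilon$. For $1\le|s|\le k$, \emph{server} $s$ is wall
$kg+1+sg$. It has rate $\rho_s$, where $\rho_{-s}=\rho'_s$ for $s>0$. All
other walls among $1,\ldots,n$ have rate $K$.

The first and last boxes of the source in the triangle span an interval,
which we call the \emph{square}. It reaches walls $1$ and $n$, but not
wall $0$. We relabel its boxes on the servers and on the source as
$(s,j)$, with $|s|\le k$ and $0\le j\le(k-|s|)g$, the source being $s=0$.
For $s\ge0$ their order is generated by
\[
(s,j)<(s,j+1),\qquad(s,j)<(s+1,j),\qquad(s+1,j)<(s,j+g),
\]
and symmetrically for $s\le0$. From now on $P$ is this poset without the
two ends $(0,0)$, $(0,kg)$ and without the corner $(k,0)$. The chain
$\Gamma$ now consists of the first and last boxes of servers
$1,\ldots,k-1$. Put $Z=Z_P(\rho_k)$, with rate $0$ on the source and rates
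lowered by $\rho_k$ on $\Gamma$.

\begin{lemma}\label{lem:square}
There is a constant $C>0$, depending only on $k$, such that for positive
$\rho_s$,
\[
\lim_{\varepsilon\to0}\ \lim_{K\to\infty}\varepsilon^{kg+1}\,\Theta
=C\,Z\prod_{(s,j)\in P,\ s\ne0}\rho_s.
\]
If instead wall $n$ also has rate $K$, then $\Theta\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
The difference $T-T^-$ is at most the weight of the corner. It vanishes
when $\sum D_j$ exceeds the sum of all other weights. By dominated
convergence, letting $K\to\infty$ amounts to giving weight zero to the
walls of rate $K$. This also proves the last assertion.

Write $D_j=d_j/\varepsilon$. Write the weights of the two ends of the
square as $\xi/\varepsilon$ and $\xi'/\varepsilon$, with $\xi,\xi'$
exponential of rate $1$. Call all these boxes \emph{heavy}. Let
$F_1,\ldots,F_{kg-1}$ be the other weights of the source. Then
\[
\varepsilon^{kg+1}\Theta=
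\E\iint(T-T^-)\,e^{-\varepsilon\sum F_j}\,dF\,dd.
\]
Let $S$ be the total weight of the servers. If $T>T^-$, the path through
the corner beats the path along the source and the path along wall $0$.
Hence $\sum F_j\le S$ and $\sum d_j\le\xi+\xi'+\varepsilon S$, and
dominated convergence applies again.

For almost all $(\xi,\xi',d)$, once $\varepsilon$ is small, all optimal
paths use the same set of heavy boxes, and this set depends only on
$(\xi,\xi',d)$. If it consists of the two ends of the square, then $T-T^-$
equals the same difference computed in the square. Otherwise $T=T^-$. Let
$C$ be the expected volume of the set of $d$ for which the first case
occurs. This set lies between the simplices $\sum d_j<\min(\xi,\xi')$ and
$\sum d_j\le\xi+\xi'$, so $0<C<\infty$. The remaining integral over the
square is evaluated exactly as in \eqref{eq:theta}.
\end{proof}

\begin{lemma}\label{lem:pole}
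There are positive integers $M$ and $N$, depending only on $k$, such that
under \eqref{eq:family},
\[
\lim_{z\to0}\,(2kz)^M Z=
-N\lim_{z\to0}\,A^2\prod_{s\ne0,k}\rho_s^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be an ideal of $P$. Call server $s\ne k$ \emph{busy} if one of
its boxes is minimal in $P\setminus\mu$. Call server $k$ busy if no box of
$\Gamma$ is minimal. The denominator attached to $\mu$ is then the sum of
the rates of the busy servers. By Lemma~\ref{lem:residue}, it vanishes at
$z=0$ only if all $2k$ servers are busy, and it then equals $2kz$. We call
such ideals \emph{resonant}.

Let $n_s$ be the number of boxes $(s,j)$ in $\mu$, where $(0,0)$ is
counted in $n_0$. For $s\ge1$ define the queue lengths
$h_{\pm s}=n_{\pm(s-1)}-n_{\pm s}$. From the order relations, $\mu$ is
resonant if and only if
\[
n_{\pm k}=0,\qquad1\le h_{\pm1}\le g,\qquad
1\le h_{\pm s}\le g-1\quad(2\le s\le k).
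\]
So there is a smallest resonant ideal $\mu^-$, with all queues of length
one, and a largest one $\mu^+$, with all queues as long as allowed. One
can go from $\mu^-$ to $\mu^+$ through resonant ideals, one box at a time.
Indeed, after each arrival one pushes the extra customer on each side to
the farthest queue that is not yet full, which is possible since $g\ge3$.
Let $N$ be the number of such chains, and $M=|\mu^+|-|\mu^-|+1$.

The terms of $Z$ with a pole of order $M$ are exactly those that contain
one of these chains, and no term has a pole of higher order. The limit is
therefore $NZ^-Z^+$ at $z=0$. Here $Z^-$ is the sum over chains from
$\emptyset$ to $\mu^-$, and $Z^+$ is the sum over chains from $\mu^+$ to
$P$, both without their resonant factor. Chains from $\emptyset$ to
$\mu^-$ are histories of the fork ending at $\nu^*$, with the same busy
servers, because $k<g$ customers cannot block a server. Hence $Z^-=A$.

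To find $Z^+$, note that $Z^+=2kz\,Z_{P\setminus\mu^+}(\rho_k)$. The map
$(s,j)\mapsto(s,(k-|s|)g-j)$ reverses the order of $P$ and preserves the
rates. It sends $P\setminus\mu^+$ to
\[
P^*=\mu^-\cup\{(s,k-|s|):s\ne0,k\}.
\]
By Lemma~\ref{lem:poset}, $Z^+=2kz\,Z_{P^*}(\rho_k)$. The only resonant
ideal of $P^*$ is $\mu^-$, and the chains that lead to it again contribute
$A$. The remaining $2k-1$ boxes form an antichain and are added in any
order. At $z=0$, each of the corresponding denominators is minus the sum
of the rates of those already added. The identity
$\sum_\sigma\prod_j(x_{\sigma(1)}+\cdots+x_{\sigma(j)})^{-1}
=\prod_jx_j^{-1}$ now gives $Z^+=-A\prod_{s\ne0,k}\rho_s^{-1}$ at $z=0$.
\end{proof}

\subsection{Hardness of the current}

\begin{theorem}\label{thm:current}
Let $\alpha\in(0,\frac12)$ be rational, and let $\delta$ be dyadic with
$0<\delta<\min(\frac1{12},(1-2\alpha)^2)$. For $r_0=\alpha$ and
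$r_1,\ldots,r_n\in[1-\delta,1]$, computing the current $J$ is \sP-hard,
and hard on average.
\end{theorem}

\begin{proof}
The bound on $\delta$ implies the assumptions of this section. Fix
$\eta>0$ and a rational polynomial $\varphi$ that maps the disc
$|t|\le1+\eta$ into $\mathcal U$, with $\varphi(0)=\alpha$,
$\varphi(1)=0$ and $\varphi'(1)\ne0$. Such a polynomial is obtained by
approximating a conformal map from a disc onto a thin ellipse around
$[0,\alpha]$; this device is due to Barvinok \cite{Barvinok}. By
homogeneity,
\[
J(\varphi(t),r)=\frac{\varphi(t)}\alpha\,
J\Big(\alpha,\frac{\alpha\,r}{\varphi(t)}\Big).
\]

\emph{The worst case.} Let the rates $r$ lie in the middle half of
$[1-\delta,1]$. An oracle for the current computes $G(\varphi(t))$ for
small $t\ge0$. Lemma~\ref{lem:decode} gives the Taylor coefficients of
$G\circ\varphi$ at $1$, and inverting the series of $\varphi$ gives
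$c(r)$. By Lemma~\ref{lem:analytic} we can thus compute the tableau sum
\[
F(r,\tilde r)=\Theta(r)-\Theta(\tilde r)=c(r)-c(\tilde r),
\]
whenever $\tilde r$ differs from $r$ only at wall $n$.

Let $b_1,\ldots,b_{k-1}$ be given. We may assume that $n=2kg+1\ge n_0$.
Take the rates of Lemma~\ref{lem:square}, with \eqref{eq:family} and
$\tilde r_n=K$. Lemma~\ref{lem:interp} yields $F$ as a rational function
of $z,u,v,K,\varepsilon$. We take in turn the limits of
Lemmas~\ref{lem:square}, \ref{lem:pole} and~\ref{lem:residue}. This gives
$C'\,V(b_1,\ldots,b_{k-1})^2$, where $C'\ne0$ depends only on $k$. A second
run with $b_1=\cdots=b_{k-1}=1$, for which $V=(k-1)!$, determines $C'$.
Since $V>0$, we obtain $V$, and Lemma~\ref{lem:perm} applies.

\emph{The average case.} It suffices to compute $F(r,\tilde r)$ with high
probability. Draw $U$ uniformly in $[1-\delta,1]^n$, generating its digits
as needed. Put $r(s)=(1-s)U+sr$ and $\tilde r(s)=(1-s)U+s\tilde r$. For
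$|s|\le2$ these rates are within $3\delta\le\frac14$ of $1$. So
Lemma~\ref{lem:decode} applies to $f(s)=F(r(s),\tilde r(s))$, and we want
$f(1)$. We compute each value of $f$ that it requires as in the worst case.

Every call to the algorithm uses the rates $\alpha r(s)/\varphi(t)$ or
$\alpha\tilde r(s)/\varphi(t)$, with $s$ and $t$ exponentially small. Their
law is within $0.001$ of the uniform law in total variation. Hence each
call fails with probability at most $0.011$, where rates out of range
count as a failure. By Markov's inequality, each value of $c$ is wrong
with probability at most $0.044$, and each value of $f$ with probability
at most $0.088$. By Markov's inequality again, $f(1)$ is wrong with
probability at most $0.352$. The median of independent repetitions makes
this probability exponentially small.
\end{proof}

\section{The stationary distribution near the maximal flow regime}
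\label{sec:weights}

Now all rates lie in $[1-\delta,1]$, so there is no small rate in which to
expand. We look instead at rare configurations.

\subsection{Traffic jams and Young tableaux}
Let $n=2L$, and renumber the walls $-L,\ldots,L$. A \emph{carrier} is a
black particle on the right of wall $0$ or a white particle on its left.
Carriers are created in pairs at wall $0$, move outward, and leave at
their $L$th jump. A carrier is not affected by those behind it.

The configuration without carriers,
$\bullet\cdots\bullet|\circ\cdots\circ$, is denoted $\emptyset$. A
configuration with equally many carriers on both sides is identified with
a partition $\lambda$. Its Frobenius coordinates are the numbers of jumps
made by the carriers. Until a carrier leaves, a move at wall $i$ adds a box
of content $i$ to $\lambda$. Let $R(\mu)$ be the total rate of the boxes
that can be added to $\mu$, and put
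\[
m(\lambda)=\sum_{\emptyset=\mu_0\subset\mu_1\subset\cdots\subset
\mu_{|\lambda|}=\lambda}\ \prod_{j=1}^{|\lambda|}
\frac{r_{i_j}}{R(\mu_j)-r_0}.
\]
The sum is over standard Young tableaux, and $i_j$ is the content of the
$j$th box. A nonempty partition has at least two addable boxes, so
$m(\lambda)$ is a tableau sum.

\begin{theorem}\label{thm:ratio}
There are $\delta_0,\kappa>0$ such that, for all large $L$, all rates in
$[1-\delta_0,1]$, and all $\lambda$ contained in a square of side
$\kappa L$,
\[
\Big|\frac{\pi(\lambda)}{\pi(\emptyset)}-m(\lambda)\Big|\le e^{-\kappa L}.
\]
\end{theorem}

We need the following estimate, which is proved in Section~\ref{sec:few}.

\begin{lemma}\label{lem:few}
There is an absolute constant $C_0$ such that
$\pi(\emptyset)\ge e^{-C_0L}$ for $\delta\le\frac12$. For each
$\theta\in(0,\frac1{10}]$, if $\delta$ and $\kappa$ are small enough and
$L$ is large, then
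\[
\pi(\text{at most $\kappa L$ carriers on each side})
\le e^{9\theta L}\,\pi(\emptyset).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
For $0<\theta<1$, Chernoff's bound shows that a sum $S$ of at most $N$
independent exponentials of rates at least $1-\delta$ satisfies
\begin{equation}\label{eq:tail}
\Prob(S>t)\le\theta^{-N}e^{-(1-\theta)(1-\delta)t}.
\end{equation}
Let $\ell=\lfloor\kappa L\rfloor$, and let $p_t(\mu,\lambda)$ be the
transition probabilities of the growth of partitions. If
$\mu\ne\emptyset$, the two front carriers move freely and independently.
Using \eqref{eq:tail} with $\theta=\frac1{10}$ and $\delta\le\frac1{20}$,
we get
\[
p_t(\mu,\lambda)\le100^\ell e^{-1.7t}\qquad(\mu\ne\emptyset).
\]
For $\lambda\ne\emptyset$, integrating over the holding times gives
$m(\lambda)=r_0\int_0^\infty e^{r_0t}p_t((1),\lambda)\,dt$. The same
integral over $[0,h]$ equals $e^{r_0h}p_h(\emptyset,\lambda)$. Hence
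$m(\lambda)\le2\cdot100^\ell$, and
\[
e^{r_0h}p_h(\emptyset,\lambda)=m(\lambda)+O(100^\ell e^{-0.7h}).
\]

Run the stationary process for a time $h=\gamma L$. Call a carrier
\emph{outer} if at time $0$ it is more than $L/2$ cells away from wall $0$.
For any other carrier to leave by time $h$, the foremost such carrier on
its side must make at least $L/2$ jumps. We fix $\gamma\le1$ so small that
this has probability $O(e^{-(C_0+1)L})$. Let $\omega(\mu)$ be the
probability that all outer carriers leave by time $h$ and that the other
carriers form $\mu$ at time $0$. Carriers that stay within $\ell$ cells of
wall $0$ do not feel the outer ones. So, for small $\kappa$,
\begin{equation}\label{eq:split}
\pi(\lambda)=\sum_{\mu\subset\lambda}\omega(\mu)\,p_h(\mu,\lambda)
+O(e^{-L})\,\pi(\emptyset).
\end{equation}

Taking $\lambda=\emptyset$ gives
$\omega(\emptyset)e^{-r_0h}=(1+O(e^{-L}))\,\pi(\emptyset)$. Next, the clock
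of wall $0$ stays silent up to time $h$ with probability at least
$e^{-h}$, independently of the event defining $\omega(\mu)$. When both
occur, at most $\ell$ carriers remain on each side. Lemma~\ref{lem:few}
with $\theta=\gamma/20$ therefore gives
$\sum_\mu\omega(\mu)\le e^{1.45h}\pi(\emptyset)$. The terms
$\mu\ne\emptyset$ in \eqref{eq:split} add up to at most
$100^\ell e^{-h/4}\pi(\emptyset)$. Altogether the error in the theorem is
$O(100^\ell e^{-\gamma L/4})$, and we take $\kappa$ small.
\end{proof}

\subsection{Hardness of the stationary probabilities}

\begin{theorem}\label{thm:weights}
Let $\delta$ be dyadic with $0<\delta\le\min(\delta_0,\frac1{12})$. For
rates in $[1-\delta,1]$, computing $\pi(\tau)$ is \sP-hard, and hard on
average.
\end{theorem}

\begin{proof}
Given $\lambda$, take $L$ polynomially large, and pad the rates that occur
in $m(\lambda)$ with any rates in $[1-\delta,1]$. By
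Theorem~\ref{thm:ratio} and the bound $\pi(\emptyset)\ge e^{-C_0L}$, two
calls to an oracle for $\pi$ compute $m(\lambda)$.

If the algorithm only works on average, we use disordered rates as
padding. We apply Lemma~\ref{lem:decode} to the value of $m(\lambda)$ at
the rates $(1-s)U+sr$, as in Theorem~\ref{thm:current}. Each value is wrong
with probability at most $0.022$. So the result is wrong with probability
at most $0.088$, and we take a median of repetitions.

Now let $g=k+1$. For $1\le s\le k$, give walls $sg$ and $-sg$ the rates
$\rho_s$ and $\rho'_s$ of \eqref{eq:family}. Give wall $0$ the rate $z$,
and all other walls the rate $K$. Let $\lambda$ have one carrier just
before each of the $2k$ servers. Lemma~\ref{lem:interp} yields
$m(\lambda)$ as a rational function of $z,u,v,K$.

To let $K\to\infty$, group the rate of each step with the denominator of
the partition that it leaves. If $f\ge1$ walls of rate $K$ are enabled in
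this partition, the quotient tends to $1/f$ for a step at one of them, and
to $0$ for any other step. These fast steps pack the carriers against the
next servers, with total weight one. A packed partition inside $\lambda$
is a state $\nu$ of the fork. As it has fewer than $g$ carriers on each
side, wall $0$ and all busy servers are enabled, and $R(\mu)-r_0=R(\nu)$.
Hence
\[
\lim_{K\to\infty}m(\lambda)=
\frac{A}{R^*}\;r_0^{\,k}\prod_{s=1}^k(\rho_s\rho'_s)^{k-s}.
\]
We thus know $A$, and Lemmas~\ref{lem:residue} and~\ref{lem:perm} finish
the proof.
\end{proof}

\section{Configurations with few carriers}\label{sec:few}

We prove Lemma~\ref{lem:few}. The idea is that a configuration with few
carriers can only follow a long period in which wall $0$ was almost
silent. Complete silence is then hardly less likely.

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Start from $\pi$ at time $0$. On each side, number the carriers from the
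front, and continue with those created later. Give each creation and each
jump an independent exponential weight. The time of the $s$th jump of
carrier $i$ is
\[
T_i(s)=w_i(s)+\max\big(T_i(s-1),\,T_{i-1}(s+1)\big).
\]
Here $T_i(0)$ is its creation time. It equals the weight of the creation
plus the later of the first jump times of the preceding carriers on the two
sides. Moves that are absent, or were made before time $0$, are given the
time $0$. Every time is thus the largest weight of a backward path, with at
most two choices at each step.

\emph{The lower bound.} The exit times of the initial carriers involve
paths with at most $3L$ weights. By \eqref{eq:tail}, for a large constant
$C$, they are all below $CL$ with probability at least $\frac12$.
Independently, the first creation has weight above $CL$ with probability at
least $e^{-CL}$. So $\pi(\emptyset)\ge\frac12e^{-CL}$.

\emph{Late carriers.} Put $\ell=\lfloor\kappa L\rfloor$ and
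$t=(1-2\theta)L$. Assume $\delta\le\theta/2$ and $\kappa\le\theta/8$. Call
carrier $i$ \emph{late} if $T_i(s)>\max(0,s-\theta L)$ for some $s\ge1$.
New carriers are late, and so is every carrier behind a late one. If $i$ is
late at $s$, a carrier $i'>i$ can leave by time $t$ only if
\[
\sum_{s<s'\le L}w_{i'}(s')<L-s-\theta L.
\]
As the rates are at most $1$, this has probability at most
$e^{-\theta^2L/2}$. Let $\mathcal N$ be the event that it holds for all of
$i'=i+1,\ldots,i+\ell$, for some side, some $s$ and some $i\le L+1$. Then
$\Prob(\mathcal N)\le2L(L+1)e^{-\theta^2L\ell/2}=o(\pi(\emptyset))$.
Outside $\mathcal N$, at most $\ell$ late carriers leave on each side by
time $t$.

Call the initial carriers \emph{old}, except for the last $2\ell$ on each
side. Let $\mathcal G$ be the event that no old carrier is late. It depends
only on the initial configuration and on the weights of the old carriers.
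Let $\mathcal H$ be the event that at most $2\ell$ creations occur by time
$t$. Suppose that $\mathcal N$ fails and that each side has at most $\ell$
carriers at time $t$. Then at most $2\ell$ late carriers have been present
on each side, so $\mathcal G$ and $\mathcal H$ hold. The probability in the
lemma is therefore at most
$\Prob(\mathcal N)+\Prob(\mathcal G\cap\mathcal H)$.

\emph{The cost of $\mathcal H$.} Follow a path backward from creation
number $2\ell+1$. It moves one step away from wall $0$ only when it passes
to an earlier carrier. So it can meet an old carrier only at a jump
$s\le4\ell+1\le\theta L$. On $\mathcal G$, such a jump was made before time
$0$. The path thus has at most $8\ell+2$ weights, and none of them belongs
to an old carrier. By \eqref{eq:tail}, for small $\kappa$,
\[
\Prob(\mathcal H\mid\mathcal G)\le
(2/\theta)^{8\ell+2}e^{-(1-\theta)(1-\delta)t}\le e^{-(1-5\theta)L}.
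\]

\emph{The cost of complete silence.} Follow a path backward from the exit
of the last initial carrier on one side. Stop when it meets an old carrier,
at a jump $s$, or when it reaches time $0$, in which case put $s=0$. On
$\mathcal G$, the time at this point is at most $s$. The path has at most
$L-s+4\ell$ weights, whose total mean is at most $L-s+2\theta L$. Its
weight exceeds $L-s+3\theta L$ with probability at most $e^{-cL}$, where
$c>0$ depends only on $\theta$. The path changes carrier at most $2\ell$
times, so there are at most $e^{cL/2}$ such paths when $\kappa$ is small.

Given $\mathcal G$, all initial carriers thus leave by time $(1+3\theta)L$
with probability at least $\frac12$. Asking for the first creation to come
later, we get
\[
\pi(\emptyset)\ge\tfrac12\,\Prob(\mathcal G)\,e^{-(1+3\theta)L}.
\]
Hence $\Prob(\mathcal G\cap\mathcal H)\le2e^{8\theta L}\pi(\emptyset)$,
which completes the proof.
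\end{proof}

\section{The Vandermonde permanent and perfect matchings}\label{sec:perm}

The polynomial $V$ is a monomial symmetric function. Hardness results for
other such functions, which also encode matchings by additive relations,
are proved in \cite{CLS,BCDJ}. We give a direct argument for the statement
that we used.

\smallskip\noindent\textbf{Lemma~\ref{lem:perm}.}
\emph{Computing $V$ at positive integers given in unary is \sP-hard.}

\begin{proof}
Take a bipartite graph with $d$ vertices on each side and $E\ge d$ edges,
and put $H=4d^4$. We form a list of integers $a_1,\ldots,a_I$. It contains
\begin{itemize}
\item $H+i$ for the $i$th left vertex, and $H^2+(d+1)j$ for the $j$th right
  vertex;
\item for each edge, minus the sum of the numbers of its two ends;
\item one last item, which makes the total zero.
\end{itemize}
Consider the partitions of the items into blocks of sum zero. By the size
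of $H$, a block without the last item has equally many left vertices,
right vertices and edges. So there are at most $d+1$ blocks. Equality holds
exactly when $d$ blocks consist of an edge and its two ends. The
partitions with $d+1$ blocks thus correspond to the perfect matchings.

Let $p>1+2\sum|a_i|$ be a prime with primitive root $\zeta$, and let
$N=t(p-1)$ with $1\le t\le d+2$. For $i\le I$ choose
$b_i\in\{1,\ldots,p-1\}$ congruent to $\zeta^{a_i}$. Put $b_i=1$ for
$I<i\le N$. M\"obius inversion over the set partitions $\Pi$ of the items
gives
\[
\frac{V(b_1,\ldots,b_N)}{(N-I)!}
=\sum_{\substack{1\le j_1,\ldots,j_I\le N\\\text{distinct}}}\
\prod_{i=1}^Ib_i^{2j_i}
=\sum_\Pi\prod_{B\in\Pi}\Big((-1)^{|B|-1}(|B|-1)!
\sum_{j=1}^N\prod_{i\in B}b_i^{2j}\Big).
\]
Modulo $p$, the inner sum is $-t$ if $B$ has sum zero, and $0$ otherwise.
We obtain a polynomial in $t$ over $\mathbb F_p$, of degree at most $d+1$,
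which we interpolate from its $d+2$ values. Its coefficient of $t^{d+1}$ is
$\pm2^d(E-d)!$ times the number of perfect matchings. This gives that
number modulo $p$. The number is at most $d!$, so the first $d$ admissible
primes determine it, and these primes have polynomial size.
\end{proof}

\section{Conclusions and open questions}

The hidden row of \cite{DS} makes the homogeneous TASEP computable because
it can be summed out one column at a time. With unequal rates there are
still combinatorial formulas, such as \eqref{eq:theta} and
Theorem~\ref{thm:ratio}. But these sums over tableaux contain permanents,
and so they cannot be collapsed in the same way unless \sP{} is easy.
Exchanging black with white and left with right extends
Theorem~\ref{thm:current} to an exit rate below $\frac12$, that is, to the
high density phase.

Our results concern exact computation on a finite row. They do not prevent
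one from estimating $J$ to a few digits by simulation, or from finding its
limit as $n\to\infty$. Two questions remain open. Is the current hard when
all rates, including those of both borders, are close to $1$? And is either
problem hard when the rates take only two values?

\end{document}
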